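\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ci}{Ci}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{The monotone-delta problem for entire functions of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A38, 30D15, 41A44, 45E10}
\keywords{Monotone-delta problem, extremal function, entire function of exponential type, Wiener--Hopf factorization}

\begin{abstract}
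We solve the one-delta problem for radially decreasing functions of exponential type in every dimension, the odd dimensions having been open. The extremizer is unique, and the sharp constant is given by the first positive zero of an explicit, geometrically convergent series of integrals of Bessel functions. In dimension one we find the asymptotic position of the zeros of the extremizer, and we prove the conjecture of Chirre, Dimitrov, Quesada-Herrera and Sousa that the constant is $1.277135042\ldots$. We also show that in odd dimensions the extremizer satisfies no linear differential equation with polynomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns an extremal problem for bandlimited functions under a monotonicity constraint. Recall that an entire function $g$ has exponential type at most $\tau$ when $g(z)=O(e^{(\tau+\varepsilon)|z|})$ for each $\varepsilon>0$. We write $g^*(z)=\overline{g(\overline z)}$, and call $g$ real when $g=g^*$. The Bessel functions are denoted by $J_\nu$, $Y_\nu$ and $K_\nu$, and $H=J_0+iY_0$ is the Hankel function. The facts about them that we need are in \cite[Chapter 10]{NIST}.

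\subsection{The monotone-delta problem}
Let $\cM$ be the class of real entire functions $f$ of exponential type at most $2\pi$, with $f(0)=1$, that are nonnegative on $\R$, nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. The \emph{monotone-delta problem}, which goes back to Carneiro and Vaaler (see \cite{Cteam}), asks for
$$
\cA_1=\inf_{f\in\cM}\int_{-\infty}^\infty f(x)\dd x .
$$
Chirre, Dimitrov, Quesada-Herrera and Sousa \cite[Theorem 1]{CDQS} proved that an even extremizer exists, that the zeros of any even extremizer satisfy
\begin{equation}\label{sector}
0<|\im z|<|\re z|,
\end{equation}
and that $1.2750<\cA_1<1.27714$. Their best upper bound is $1.277135042105$, and they conjectured in \cite[Section 4.2]{CDQS} that
\begin{equation}\label{conj}
\cA_1=1.277135042\ldots.
\end{equation}

A better lower bound can be extracted from the literature on the fractional Laplacian. By Plancherel's theorem in $\R^2$, the variational formula \eqref{var} below shows that $\pi\cA_1/2$ is the first Dirichlet eigenvalue of $(-\Delta)^{1/2}$ in the unit disc. Dyda, Kuznetsov and Kwa\'snicki \cite{DKK} computed this eigenvalue as $2.0061190327\pm3\cdot10^{-10}$. This gives $1.2771350417<\cA_1<1.2771350422$, which still leaves \eqref{conj} undecided.

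Our first result sharpens the three parts of \cite[Theorem 1]{CDQS}.

\begin{theorem}\label{T1}
The monotone-delta problem has the following properties.
\begin{itemize}
\item[(a)] There is exactly one extremizer $F\in\cM$. It is even and $F'(z)=-zh(z)^2$, where $h$ is an even real entire function. The zeros of $h$ are simple and of the form $\pm t_n$, $n\geq1$, with $n+\frac12<t_n<n+\frac32$.
\item[(b)] All the zeros of $F$ are simple. With finitely many exceptions, those in the first quadrant form a sequence $(z_n)_{n\geq n_0}$ such that
$$
z_n=n+\frac14+\frac{i}{2\pi}\log(2\pi n)+O\Big(\frac{\log n}{n}\Big).
$$
\item[(c)] The conjecture \eqref{conj} is true. More precisely,
$$
1.27713504208<\cA_1<1.27713504210 .
$$
\end{itemize}
\end{theorem}

Part (c) rests on a sign pattern in the eigenvectors of the matrices used in \cite{CDQS}. It reduces the bound for the error of the $N\times N$ truncation from order $\sqrt{\log N}/N$ to the true order $(\log N)^2/N^3$. We combine this with one eigenvalue enclosure certified in \cite{CDQS}, quoted in \eqref{cert}. No other machine computation enters our proofs. Part (b) follows from an exact formula for $F$, which we describe next.

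\subsection{The exact solution in every dimension}
Let $d\geq1$ be an integer, let $V_d$ be the volume of the unit ball of $\R^d$, and set
$$
\cA_d=\inf_{f\in\cM}I_d(f),\qquad I_d(f)=\frac{d\,V_d}{2}\int_{-\infty}^\infty f(x)|x|^{d-1}\dd x .
$$
For even $f$ we have $I_d(f)=\int_{\R^d}f(|x|)\dd x$, so this is the monotone-delta problem in $\R^d$. Carneiro, Gonz\'alez-Riquelme, Oliveira, Olivo, Ombrosi, Ramos and Sousa \cite{Cteam} solved it for even $d$, in terms of the first positive zero of a determinant of Bessel functions, and left the odd dimensions open.

To state our solution, put
\begin{equation}\label{defP}
w(z)=\frac{z^d-1}{z^2-1},\qquad
P(s)=\exp\Big(-\frac1\pi\int_0^\infty\frac{s\log w(x)}{s^2+x^2}\dd x\Big)\quad(\re s>0).
\end{equation}
The function $P$ extends continuously to the imaginary axis. Let $\Lambda$ be the ray $\arg z=\theta$, oriented away from the origin, where $\theta=\pi/(8d)$. For $s,t>0$ define
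\begin{equation}\label{defOmega}
\Omega(s,t)=\frac12\re\int_\Lambda\big(1-S(z)\big)H(sz)H(tz)\,z\dd z,\qquad S(z)=\frac1{w(z)P(-iz)^2}.
\end{equation}
Finally, for $\tau,x>0$ let
\begin{equation}\label{defE}
E_\tau(x)=H(\tau x)+\sum_{n=1}^\infty\int_{(\tau,\infty)^n}\Omega(\tau,t_1)\Omega(t_1,t_2)\cdots\Omega(t_{n-1},t_n)H(t_nx)\prod_{j=1}^nt_j\dd t_j .
\end{equation}

\begin{theorem}\label{T2}
Let $d\geq1$. The series \eqref{defE} converges geometrically for all $\tau,x>0$. The function
$$
D(\tau)=\re\big(e^{i(2-d)\pi/8}E_\tau(1)\big)
$$
has a smallest positive zero $\tau_d$, and
$$
\cA_d=V_d\Big(\frac{\tau_d}{\pi}\Big)^d .
$$
There is exactly one extremizer $F_d\in\cM$. On the real line it is given by
$$
F_d(x)=c\int_{\pi|x|/\tau_d}^\infty\bigg(\frac{\re\big(P(it)E_{\tau_d}(t)\big)}{t^2-1}\bigg)^2t\dd t,
$$
where $c$ is determined by $F_d(0)=1$.
\end{theorem}

For $d=2$ we have $\Omega=0$ and $D=J_0$, in agreement with \cite{Cteam}. For $d=1$ the ray $\Lambda$ can be turned to the imaginary axis, which gives the positive kernel
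$$
\Omega(s,t)=\frac2{\pi^2}\int_0^\infty\big(1-P(r)^{-2}\big)K_0(sr)K_0(tr)\,r\dd r,\qquad
\log P(r)=\frac1\pi\int_0^\infty\frac{\log(1+rv)}{1+v^2}\dd v .
$$
In this case the leading term of $D$ is $J_0(\tau)\cos\frac\pi8-Y_0(\tau)\sin\frac\pi8$. Its first zero is close to $2.02$, while $\tau_1=2.0061190329\ldots$ by Theorem \ref{T1}.

Two known ideas are behind Theorem \ref{T2}. The Wiener--Hopf factor $P$ and the phase $(2-d)\pi/8$ appear, for operators of order less than two, in the spectral theory of the fractional Laplacian on a half-line and on an interval \cite{KKMS,Kw}. The series \eqref{defE} comes from an equation modeled on Marchenko's equation of inverse scattering \cite{Mar}, with Hankel functions in place of exponentials.

One may ask for a simpler description. For example, the extremal function of H\"ormander and Bernhardsson, which solves an $L^1$ variant of the one-delta problem, satisfies a linear differential equation with polynomial coefficients \cite{BORS}. Here the answer is negative.

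\begin{theorem}\label{T3}
If $d$ is odd, then $F_d$ satisfies no nontrivial homogeneous linear differential equation with polynomial coefficients.
\end{theorem}

In particular, $F_d$ is not a polynomial expression in rational, exponential and Bessel functions when $d$ is odd. We do not know whether the number $\cA_1$ itself has a closed form.

We also record the cost of monotonicity in high dimensions. Without this constraint the infimum is $\mathcal B_d=2^d/V_d$ (see \cite{HV}), and it was shown in \cite{Cteam} that $\cA_d/\mathcal B_d=e^{O(d)}$. In fact the ratio tends to $2$. For even $d$ this is a statement about polyharmonic eigenvalues, for which bounds of the same kind are given by Buoso and Freitas \cite{BF}.

\begin{proposition}\label{P4}
For every $d\geq1$ we have $\displaystyle 2-\frac2d\leq\frac{\cA_d}{\mathcal B_d}\leq2-\frac2{d+2}$.
\end{proposition}

\section{Proof of Theorem \ref{T2}: qualitative aspects}\label{S2}

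\subsection{A quadratic form}
Let $\cH_\tau$ be the space of even real entire functions $h$ of exponential type at most $\tau$ such that $\int_0^\infty h(x)^2x^{d+1}\dd x<\infty$. As in \cite{Cteam,CDQS}, we shall reduce the problem to finding the number $\tau_*\geq0$ defined by
\begin{equation}\label{var}
\tau_*^d=\inf_{0\neq h\in\cH_1}\frac{\int_0^\infty h(x)^2x^{d+1}\dd x}{\int_0^\infty h(x)^2x\dd x}.
\end{equation}
This infimum is positive and attained \cite{Cteam}. We recall the reason. For $h\in\cH_1$ we have $\|h\|_\infty^2\leq\|h\|_2^2/\pi$, and hence $(1-2/\pi)\|h\|_2^2\leq2\int_1^\infty h^2\dd x$. A minimizing sequence with numerator $1$ is therefore uniformly bounded on $\R$, and a subsequence converges locally uniformly in $\C$. The denominators converge to that of the limit because $\int_R^\infty h^2x\dd x\leq R^{-d}$, and Fatou's lemma applies to the numerators.

Consider the bilinear form
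$$
\cE(g,h)=\int_0^\infty(x^d-1)g(x)h(x)\,x\dd x=\int_0^\infty(x^2-1)g(x)h(x)w(x)\,x\dd x,
$$
and note that $w>0$ on $[0,\infty)$. By dilation, the minimum of the quotient in \eqref{var} over $\cH_\tau$ is $(\tau_*/\tau)^d$. Thus $\cE$ is positive definite on $\cH_\tau$ for $\tau<\tau_*$, and it is positive semidefinite with a nontrivial kernel on $\cH_{\tau_*}$.

\begin{lemma}\label{Lker}
The kernel of $\cE$ on $\cH_{\tau_*}$ is spanned by a single function $h_*$. This function has exponential type exactly $\tau_*$, and all its zeros are real, simple and different from $0$.
\end{lemma}

\begin{proof}
Let $h\neq0$ be in the kernel, so that $\cE(g,h)=0$ for all $g\in\cH_{\tau_*}$. If $h(1)=0$, then $g=h/(z^2-1)$ gives $\int_0^\infty h^2wx\dd x=0$, which is absurd. Hence evaluation at $1$ is injective on the kernel, and the kernel has dimension one. The type cannot be smaller than $\tau_*$, since $\cE$ is definite for smaller types.

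Suppose that $h$ has a nonreal zero, a multiple zero or a zero at the origin. Then $h=ph_1$, where $h_1$ is entire and $p$ is a nonconstant even polynomial that is nonnegative on $\R$. The function $g=(z^2-1)h_1$ belongs to $\cH_{\tau_*}$, and $\cE(g,h)=\int_0^\infty(x^2-1)^2ph_1^2wx\dd x>0$, a contradiction.
\end{proof}

Removing zeros in this way is a standard device, used also in \cite{CDQS}. For a general theorem on the real zeros of Fourier transforms of ground states, see Connes and van Suijlekom \cite{CvS}.

\subsection{Uniqueness of the extremizer}

\begin{lemma}\label{Luniq}
We have $\cA_d=V_d(\tau_*/\pi)^d$. If $h_*$ is normalized by $\int_0^\infty h_*^2x\dd x=1$, the only extremizer in $\cM$ is
\begin{equation}\label{Fd}
F_d(z)=1-\int_0^{\pi z/\tau_*}t\,h_*(t)^2\dd t .
\end{equation}
\end{lemma}

\begin{proof}
It is clear that $F_d\in\cM$. Let $f\in\cM$ be even with $I_d(f)<\infty$, and define $G$ by
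$$
zG(z)=-\frac{\mathrm d}{\mathrm dz}f(\tau_*z/\pi).
$$
Then $G$ is even, entire, of type at most $2\tau_*$ and nonnegative on $\R$, and $\int_0^\infty Gx\dd x=1$. By Tonelli's theorem,
$$
I_d(f)=V_d\Big(\frac{\tau_*}{\pi}\Big)^d\Big(1+\int_0^\infty(x^d-1)G(x)\,x\dd x\Big).
$$
Since $G$ is nonnegative and integrable, Krein's factorization theorem \cite[p. 154]{Ach} gives $G=gg^*$ with $g$ entire of type at most $\tau_*$. Write $g=g_1+ig_2+z(g_3+ig_4)$, with each $g_j$ even and real. Averaging $|g(x)|^2$ and $|g(-x)|^2$, we find $G=g_1^2+g_2^2+x^2(g_3^2+g_4^2)$. Hence $g_j\in\cH_{\tau_*}$ and
$$
\int_0^\infty(x^d-1)G\,x\dd x=\sum_{j=1}^4\cE(g_j,g_j)+\int_0^\infty(x^d-1)(x^2-1)(g_3^2+g_4^2)\,x\dd x\geq0 .
$$
Equality holds exactly when $g_3=g_4=0$ and $g_1,g_2$ are multiples of $h_*$, that is, when $f=F_d$.

The even part of any $f\in\cM$ lies in $\cM$ and has the same value of $I_d$. This proves the formula for $\cA_d$, and shows that every extremizer has the form $f=F_d+f_0$ with $f_0$ odd. The monotonicity of $f$ on the two half-lines gives $|f_0'|\leq|F_d'|$ on $\R$. All the zeros of $F_d'$ are real, so $q=f_0'/F_d'$ is an odd real entire function, bounded on $\R$. It has exponential type by Lindel\"of's theorem on quotients.

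Suppose that $q\neq0$. A nonzero real entire function $g$ of exact type $\sigma$ that is bounded on $\R$ satisfies $r^{-1}\log|g(re^{i\phi})|\to\sigma|\sin\phi|$ for almost every $\phi$ \cite[Section 7.2]{Boas}. Thus the types of such functions add under multiplication. Now $h_*(\pi z/\tau_*)^2$ has type exactly $2\pi$, and its product with $q$ has type at most $2\pi$. Hence $q$ has type zero, and being bounded on $\R$ it is constant. This is impossible for a nonzero odd function. Therefore $q=0$ and $f_0=0$.
\end{proof}

\section{Proof of Theorem \ref{T2}: the exact solution}\label{S3}

Fix $\tau>0$. We shall construct an even entire function of type $\tau$ that is orthogonal to $\cH_\tau$ with respect to $w(x)x\dd x$. Constants in this section may depend on $d$ and $\tau$.

\subsection{The factorization}
In the sector $|\arg z|\leq3\theta$ the function $\log w$ is holomorphic and $O(\log(1+|z|))$. Rotating the path in \eqref{defP} within this sector, we continue $\log P$ holomorphically to $|\arg s|\leq\pi/2+2\theta$, where
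\begin{equation}\label{P0}
|\log P(s)|\leq C\int_0^\infty\frac{\log(1+|s|v)}{1+v^2}\dd v\leq C|s|\log\frac2{|s|}\qquad\text{for }|s|\leq1 .
\end{equation}
For $s>0$ we have $\log P(s)=-\frac1\pi\int_0^\infty\frac{\log w(sv)}{1+v^2}\dd v$. The identity $w(1/x)=x^{2-d}w(x)$ and the substitution $v\mapsto1/v$ give
\begin{equation}\label{Pinf}
\log P(s)=\Big(1-\frac d2\Big)\log s+\log P(1/s),
\end{equation}
first for $s>0$ and then in the whole sector. The real part of $\log P$ is a Poisson integral, so
\begin{equation}\label{WH}
P(ix)P(-ix)=|P(ix)|^2=\frac1{w(x)}\qquad(x>0).
\end{equation}
By \eqref{Pinf} and \eqref{WH},
\begin{equation}\label{Pi}
P(i)=\sqrt{2/d}\;e^{i(2-d)\pi/8}.
\end{equation}
It also follows that $S(z)=P(iz)/P(-iz)$ is holomorphic and bounded for $|\arg z|\leq2\theta$, and that $|1-S(z)|\leq C|z|^{3/4}$ there.

\subsection{The integral equation}
For $z\neq0$ in the closed upper half-plane we have
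\begin{equation}\label{Hbound}
|H(z)|\leq C\min\big(|z|^{-1/8},|z|^{-1/2}\big)e^{-\im z},\qquad H(-\overline z)=-\overline{H(z)}.
\end{equation}
Consequently
$$
|\Omega(s,t)|\leq C\int_0^\infty r^{3/2}e^{-(s+t)r\sin\theta}\dd r\leq C(s+t)^{-5/2}\qquad(s,t\geq\tau).
$$
Thus $Tv(t)=\int_\tau^\infty\Omega(t,s)v(s)s\dd s$ defines a self-adjoint Hilbert--Schmidt operator on the real space $L=L^2((\tau,\infty),t\dd t)$. The Cauchy--Schwarz inequality gives $|Tv(t)|\leq C\|v\|t^{-3/2}$. Moreover, $T$ turns a bound $O(t^{-\alpha})$ into $O(t^{-\alpha-1/2})$ if $0<\alpha<2$, and into $O(t^{-5/2})$ if $\alpha>2$. Using this with $\alpha=\frac32,\frac74,\frac94$, we obtain
\begin{equation}\label{T4}
|T^4v(t)|\leq C\|v\|\,t^{-5/2}.
\end{equation}

For real $v=O(t^{-5/2})$, put $\widetilde v(z)=\int_\tau^\infty v(t)H(tz)t\dd t$. This function is holomorphic in the upper half-plane and continuous up to $\R\setminus\{0\}$. It satisfies \eqref{Hbound} with $e^{-\tau\im z}$ in place of $e^{-\im z}$.

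\begin{lemma}\label{Lnorm}
We have $\|T\|<1$.
\end{lemma}

\begin{proof}
Norms are taken in $L^2((0,\infty),x\dd x)$. On the positive axis, $\re\widetilde v$ is the Hankel transform of $v$, so $\|\re\widetilde v\|=\|v\|$. The function $\im\widetilde v$ is the analogous transform with kernel $Y_0$. Its Mellin multiplier is
$$
\int_0^\infty x^{iy}Y_0(x)\dd x=\frac{2^{iy}}\pi\,\Gamma\Big(\frac{1+iy}2\Big)^2\sin\frac{\pi iy}2,
$$
which has modulus $|\tanh(\pi y/2)|<1$. Hence $v\mapsto\widetilde v$ extends boundedly to $L$, and $\|\widetilde v\|^2<2\|v\|^2$ for $v\neq0$.

If $v\in C_c^\infty(\tau,\infty)$, integration by parts with Bessel's equation shows that $\widetilde v$ decays faster than any power in the closed upper half-plane. We may then turn $\Lambda$ to the positive axis in the formula for $\langle Tv,v\rangle$. There $S=\omega^2$, with $\omega(x)=P(ix)/|P(ix)|$. Since $\re(\zeta^2)=2(\re\zeta)^2-|\zeta|^2$, we get
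$$
\langle Tv,v\rangle=\frac12\re\int_0^\infty(1-\omega^2)\,\widetilde v^{\,2}x\dd x=\|v\|^2-\|\re(\omega\widetilde v)\|^2 .
$$
By continuity this holds for all $v\in L$. Therefore the eigenvalues of $T$ lie in $(-1,1]$, and by compactness it remains to exclude the eigenvalue $1$.

Let $Tv=v$. Then $v=O(t^{-5/2})$ by \eqref{T4}, and $\re(\omega\widetilde v)=0$ on $(0,\infty)$. By \eqref{WH}, the function $W(z)=\widetilde v(z)/P(-iz)$ is purely imaginary on $(0,\infty)$. The same is true on $(-\infty,0)$, because $W(-\overline z)=-\overline{W(z)}$. By reflection, $W$ extends holomorphically to $\C\setminus\{0\}$. It is $O(|z|^{-1/8})$ at the origin and has polynomial growth at infinity, so it is a polynomial. As it decays exponentially along the imaginary axis, it vanishes. Hence $v=0$.
\end{proof}

By Lemma \ref{Lnorm} and \eqref{T4}, the series $u=\sum_{n\geq0}T^n\Omega(\cdot,\tau)$ converges geometrically in the norm $\sup_{t\geq\tau}t^{5/2}|u(t)|$. This proves the convergence of \eqref{defE}, and shows that $E_\tau$ is the restriction to $(0,\infty)$ of
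$$
E(z)=H(\tau z)+\widetilde u(z).
$$
By Fubini's theorem, the equation $u=\Omega(\cdot,\tau)+Tu$ reads
\begin{equation}\label{urho}
u(t)=2\re\int_\Lambda\rho(\zeta)H(t\zeta)\dd\zeta,\qquad\rho(\zeta)=\tfrac14\big(1-S(\zeta)\big)E(\zeta)\,\zeta .
\end{equation}
Here $\rho$ is holomorphic for $0<\arg\zeta<2\theta$, and $|\rho(\zeta)|\leq C|\zeta|^{13/8}e^{-\tau\im\zeta}$.

\subsection{An entire function}

\begin{lemma}\label{LA}
The function $A(x)=\re\big(P(ix)E(x)\big)$, $x>0$, extends to an even real entire function. For $\re z\geq0$ and $|z|\geq2$,
\begin{equation}\label{Aasy}
A(z)=\sqrt{\frac2{\pi\tau}}\;z^{(1-d)/2}\bigg(\cos\Big(\tau z+\frac{(1-d)\pi}4\Big)+O\Big(\frac{\log|z|}{|z|}e^{\tau|\im z|}\Big)\bigg).
\end{equation}
Furthermore,
\begin{equation}\label{orth}
\int_0^\infty A(x)g(x)w(x)\,x\dd x=0\qquad\text{for all }g\in\cH_\tau .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a formula for $E$.} Set $a=1+a_1+a_1^*$ and $b=b_1+b_1^*$, where
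$$
a_1(z)=-\tau\int_\Lambda\frac{\zeta H'(\tau\zeta)\rho(\zeta)}{z^2-\zeta^2}\dd\zeta,\qquad
b_1(z)=\tau\int_\Lambda\frac{H(\tau\zeta)\rho(\zeta)}{z^2-\zeta^2}\dd\zeta .
$$
The functions $a$ and $b$ are even and satisfy $a=a^*$, $b=b^*$. They are holomorphic in the sectors
$$
\Sigma_1=\{|\arg z|<\theta\},\qquad\Sigma_2=\{\theta<\arg z<\pi-\theta\}
$$
and in their negatives. For $z\in\Sigma_1$ we may turn $\Lambda$ to the angle $3\theta/2$, and for $z\in\Sigma_2$ to the angle $\theta/2$. Then $|z^2-\zeta^2|\geq c(|z|^2+|\zeta|^2)$. The numerators are $O(|\zeta|^{3/2})$ at the origin and decay exponentially. Hence, uniformly in each sector, $a$ and $b$ are bounded and have asymptotic expansions in powers of $z^{-2}$ at infinity, with
\begin{equation}\label{ab}
a(z)=1+O(|z|^{-2}),\qquad b(z)=O(|z|^{-2}).
\end{equation}

For a linear combination $Z$ of $J_0$ and $Y_0$, put
$$
\Phi_Z(z)=a(z)Z(\tau z)+b(z)\,zZ'(\tau z).
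$$
For $x>0$ and $\zeta\in\Lambda$, Bessel's equation gives Lommel's integral
$$
\int_\tau^\infty Z(tx)H(t\zeta)\,t\dd t=\tau\,\frac{xZ'(\tau x)H(\tau\zeta)-\zeta Z(\tau x)H'(\tau\zeta)}{x^2-\zeta^2}.
$$
Together with \eqref{urho} and Fubini's theorem, this yields $\Phi_Z(x)=Z(\tau x)+\int_\tau^\infty u(t)Z(tx)t\dd t$, first for $Z=J_0,Y_0$ and then for all $Z$ by linearity. Thus $E=\Phi_H$ on the positive axis, and hence for $0\leq\arg z<\theta$. Also $\overline{E(x)}=\Phi_{H^*}(x)$ for $x>0$, where $H^*=2J_0-H$.

\emph{Step 2: the continuation.} Define
\begin{equation}\label{Adef}
A(z)=\begin{cases}
\frac12\big(P(iz)\Phi_H(z)+P(-iz)\Phi_{H^*}(z)\big),&z\in\Sigma_1,\\[2pt]
P(-iz)\Phi_{J_0}(z),&z\in\Sigma_2,
\end{cases}
\end{equation}
and $A(-z)=A(z)$. This agrees with the given function on the positive axis, and $A=A^*$. For $0<\arg z<\theta$ we can write
\begin{equation}\label{below}
A(z)=P(-iz)\Big(\Phi_{J_0}(z)+\tfrac12\big(S(z)-1\big)E(z)\Big).
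\end{equation}
We have the Wronskian identity $z\big(J_0'(z)H(z)-J_0(z)H'(z)\big)=-2i/\pi$. By Plemelj's formula, at a point $z\in\Lambda$ the limit of $\Phi_{J_0}$ from $\Sigma_2$ minus its limit from $\Sigma_1$ is therefore
$$
-2\pi i\cdot\Big(-\frac{2i}\pi\Big)\frac{\rho(z)}{2z}=\tfrac12\big(S(z)-1\big)E(z).
$$
Comparing with \eqref{below}, we see that $A$ is continuous, and so holomorphic, across $\Lambda$. Its symmetries give the same conclusion on the other three rays. Since $A(z)=O(\log(1/|z|))$ at the origin, $A$ is entire.

By \eqref{P0} and \eqref{Pinf}, $P(s)=s^{1-d/2}\big(1+O(|s|^{-1}\log|s|)\big)$ at infinity. Inserting this, \eqref{ab} and the usual asymptotics of $H$, $H^*$, $J_0$ and their derivatives into \eqref{Adef}, we obtain \eqref{Aasy}.

\emph{Step 3: orthogonality.} Let $U(z)=E(z)/P(-iz)$. For $x>0$ we have $\re U(x)=w(x)A(x)$ and $U(-x)=-\overline{U(x)}$. Hence the integral in \eqref{orth} equals $\frac12\int_\R xU(x)g(x)\dd x$. In the upper half-plane,
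$$
|zU(z)|\leq C(1+|z|)^{(d-1)/2}e^{-\tau\im z},
$$
so $e^{-i\tau z}(z+i)^{-(d+1)/2}zU(z)$ belongs to the Hardy space $\mathrm H^2$. The function $e^{i\tau z}(z+i)^{(d+1)/2}g(z)$ also belongs to $\mathrm H^2$: it lies in the Smirnov class by the Paley--Wiener theorem, and its boundary values are square integrable. The product $zU(z)g(z)$ is thus in $\mathrm H^1$, and its integral over $\R$ vanishes.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{Pi}, $A(1)=\sqrt{2/d}\,D(\tau)$. Suppose that $D(\tau)=0$. Then \eqref{Aasy} shows that $h=A/(z^2-1)$ is a nonzero element of $\cH_\tau$, and \eqref{orth} gives $\cE(h,h)=0$. Hence $\tau\geq\tau_*$.

Now take $\tau=\tau_*$. The function
$$
g(z)=\frac{h_*(1)A(z)-A(1)h_*(z)}{z^2-1}
$$
belongs to $\cH_{\tau_*}$. By \eqref{orth},
$$
0=\cE(g,h_*)=-A(1)\int_0^\infty h_*(x)^2w(x)\,x\dd x .
$$
Thus $D(\tau_*)=0$, and $\tau_*$ is the smallest positive zero of $D$. By the previous paragraph and Lemma \ref{Lker},
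\begin{equation}\label{hA}
h_*(z)=\text{const}\cdot\frac{A(z)}{z^2-1}.
\end{equation}
Theorem \ref{T2} now follows from Lemma \ref{Luniq}. \qed

\section{Proof of Theorem \ref{T1}}\label{S4}

In this section $d=1$ and $F=F_1$. By \eqref{Fd} we have $F'(z)=-zh(z)^2$, where $h(z)$ is a real multiple of $h_*(\pi z/\tau_1)$.

\subsection{A sign lemma}
We use the following facts from \cite[Proposition 7 and Section 3.3]{CDQS}. In this subsection and in Section \ref{Sc}, the indices $m$ and $n$ are odd positive integers. The functions
$$
e_m(x)=\frac{4\sqrt2}\pi\,\frac{\cos\pi x}{m^2-4x^2}
$$
form an orthonormal basis of $\cH_\pi$ for the norm of $L^2(\R,x^2\dd x)$. The matrix $Q_{mn}=\int_0^\infty xe_me_n\dd x$ has entries
$$
Q_{mm}=\frac2{\pi^2m}\int_0^m\frac{1-\cos\pi x}{x^2}\dd x,\qquad
Q_{mn}=-q_{mn},\quad q_{mn}=\frac4{\pi^2}\,\frac{\gamma(m)-\gamma(n)}{m^2-n^2}\quad(m\neq n),
$$
where $\gamma(m)=\int_0^m(1-\cos\pi x)x^{-1}\dd x$. Let $\lambda_N$ be the largest eigenvalue of the section $m,n<2N$. A computation in ball arithmetic \cite[proof of Theorem 8]{CDQS} gives
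\begin{equation}\label{cert}
0.783002554179<\lambda_{3010}<0.783002554181 .
\end{equation}

By Section \ref{S2}, the largest eigenvalue of $Q$ on $\ell^2$ is $\lambda_\infty=1/\cA_1$, and the coefficients of $h$ form an eigenvector for it. Note that $0<Q_{mm}<1/m$.

The increments $\gamma(m+2)-\gamma(m)$ are positive and decreasing, while $(m+2)^2-m^2$ increases. So the points $(m^2,\gamma(m))$ lie on an increasing concave polygonal line. Comparing the slopes of its chords, we find
\begin{equation}\label{chord}
0<q_{mn}\leq q_m:=q_{m1}\qquad(m\geq3,\ n\neq m).
\end{equation}
In the Appendix we check that $q_m=O(m^{-2}\log m)$ and that
\begin{equation}\label{sums}
\sum_{m\geq3}\frac{q_m}{0.783-1/m}<\frac13,\qquad
1.02\cdot10^{-11}<\sum_{m>6020}q_m^2<1.05\cdot10^{-11}.
\end{equation}

\begin{lemma}\label{Lsign}
Let $3010\leq N\leq\infty$, and let $v$ be a real eigenvector for $\lambda_N$, extended by zeros if $N$ is finite. Then $v_1\neq0$. If $v_1=1$, then $v_m<0$ for $3\leq m<2N$, and $\sum_{m\geq3}|v_m|<\frac13$. Moreover, the numbers $r_m(v)=\sum_{n\neq m}q_{mn}v_n$ satisfy
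$$
\tfrac23q_m\leq r_m(v)\leq q_m\qquad\text{for all }m\geq3 .
$$
\end{lemma}

\begin{proof}
We have $\lambda_N>0.783$, and the eigenvalue equation is
\begin{equation}\label{eig}
(\lambda_N-Q_{mm})v_m=-r_m(v)\qquad(m<2N).
\end{equation}
By \eqref{chord} and symmetry, $\sum_{n\neq m}q_{mn}^2\leq mq_m^2+\sum_{n>m}q_n^2$ for $m\geq3$. The Cauchy--Schwarz inequality then gives $v_m=O(m^{-3/2}\log m)$, so $\sigma=\sum_{m\geq3}|v_m|$ is finite.

From \eqref{chord} we get $|r_m(v)|\leq q_m(|v_1|+\sigma)$. Hence $\sigma\leq\frac13(|v_1|+\sigma)$ by \eqref{sums} and \eqref{eig}, that is, $\sigma\leq|v_1|/2$. In particular $v_1\neq0$. Let $v_1=1$. Then $r_m(v)\geq(1-\sigma)q_m>0$ for all $m\geq3$, and \eqref{eig} shows that $v_m<0$ for $3\leq m<2N$. These signs imply $r_m(v)\leq q_m$. Using \eqref{sums} and \eqref{eig} again, we obtain $\sigma<\frac13$, and so $r_m(v)\geq\frac23q_m$.
\end{proof}

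\subsection{Proof of a)}
In view of Lemmas \ref{Lker} and \ref{Luniq}, it remains to locate the positive zeros of $h$. Take $N=\infty$ in Lemma \ref{Lsign}. Up to a constant factor, the expansion $h=\sum v_me_m$ can be written as
$$
h(z)=\frac{\cos\pi z}{1-4z^2}\bigg(1-\sigma+\sum_{m\geq3,\ m\text{ odd}}|v_m|\,\frac{m^2-1}{m^2-4z^2}\bigg).
$$
No $v_m$ vanishes, so $h$ has no zero at a point $m/2$ with $m$ odd. The expression in parentheses is positive on $[0,\frac32)$, and it increases from $-\infty$ to $+\infty$ on each interval $(n+\frac12,n+\frac32)$, $n=1,2,\ldots$. This proves (a).

\subsection{Proof of b)}
The zeros of $F'$ are real and $F>0$ on $\R$, so the zeros of $F$ are simple. By \eqref{sector}, it suffices to study $z=x+iy$ with $0\leq y\leq x$ and $x$ large. Put $\eta=x^{-1}\log x$. By \eqref{Aasy} and \eqref{hA}, there is a constant $c>0$ such that
$$
-cF'(z)=z^{-3}\big(\cos^2\pi z+O(\eta e^{2\pi y})\big).
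$$
Integration along the real axis gives $cF(x)=(4x^2)^{-1}(1+O(\eta))$. Next we integrate from $x$ to $x+iy$, using $\cos^2\pi z=\frac14e^{-2\pi iz}+O(1)$ and one integration by parts. The result is
$$
cF(z)=\frac1{4z^2}+\frac{e^{-2\pi iz}}{8\pi iz^3}+O\Big(\frac{y+\log x}{x^3}+\frac{\eta e^{2\pi y}}{x^3}\Big).
$$
Let $\xi=z-\frac14+\frac1{2\pi i}\log(2\pi z)$. Since $y\leq\log x+e^{2\pi y}/x$, the last formula becomes
$$
4cz^2F(z)=1-e^{-2\pi i\xi}+O\big(\eta\,(1+|e^{-2\pi i\xi}|)\big).
$$
The map $z\mapsto\xi$ is univalent for $\re z>1$, with derivative $1+(2\pi iz)^{-1}$. At every large zero of $F$ in our region we have $\xi=n+O(n^{-1}\log n)$ for some integer $n$. Conversely, Rouch\'e's theorem on the circle $|\xi-n|=\frac14$ gives exactly one zero for each large $n$. Solving for $z$ proves (b).

\subsection{Proof of c)}\label{Sc}
Let $v$ and $v'$ be the normalized eigenvectors of Lemma \ref{Lsign} for $N=\infty$ and $N=3010$, respectively. The vector $Qv'-\lambda_{3010}v'$ has entries $0$ for $m<6020$ and $-r_m(v')$ for $m>6020$. Taking the inner product with $v$ and using \eqref{eig}, we obtain the identity
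$$
(\lambda_\infty-\lambda_{3010})\langle v,v'\rangle=\sum_{m>6020}\frac{r_m(v)\,r_m(v')}{\lambda_\infty-Q_{mm}}.
$$
By Lemma \ref{Lsign} we have $1\leq\langle v,v'\rangle\leq\frac{10}9$, and the numerators lie between $\frac49q_m^2$ and $q_m^2$. The denominators exceed $0.7828$, so \eqref{sums} gives
$$
\lambda_\infty-\lambda_{3010}<\frac{1.05\cdot10^{-11}}{0.7828}<1.35\cdot10^{-11}.
$$
In particular $\lambda_\infty<0.784$, and therefore
$$
\lambda_\infty-\lambda_{3010}>\frac9{10}\cdot\frac49\cdot\frac{1.02\cdot10^{-11}}{0.784}>5\cdot10^{-12}.
$$
Combining these bounds with \eqref{cert}, we arrive at
$$
0.783002554184<\frac1{\cA_1}<0.7830025541945 .
$$
Taking reciprocals proves (c). \qed

\section{Proofs of Theorem \ref{T3} and Proposition \ref{P4}}

\subsection{Proof of Theorem \ref{T3}}
Let $d$ be odd and $\tau=\tau_d$. Then $w'(x)/w(x)=\sum_\alpha\varepsilon_\alpha/(x+\alpha)$. Here $\alpha=1$ occurs with $\varepsilon_\alpha=-1$, and the negatives of the $d$-th roots of unity other than $1$ occur with $\varepsilon_\alpha=1$. For $y>0$, partial fractions give
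$$
\frac{P'(y)}{P(y)}=-\frac1\pi\int_0^\infty\frac{w'(x)}{w(x)}\,\frac{x\dd x}{x^2+y^2}
=-\frac1\pi\sum_\alpha\varepsilon_\alpha\frac{\alpha\log(\alpha/y)+\pi y/2}{\alpha^2+y^2}=R_1(y)+R_2(y)\log y,
$$
with $R_1$ and $R_2$ rational. Only $\alpha=1$ satisfies $\alpha^2=1$, so $R_2$ has a pole at $y=i$. In particular $R_2\neq0$.

Let $\mathcal R$ be the ring of functions that are holomorphic for large $|y|$ in some sector around the positive axis, and have there an asymptotic expansion in descending integer powers of $y$. It contains the rational functions and is closed under differentiation. By \eqref{Adef} and the expansions of $a$, $b$ and $J_0$,
$$
B(y):=A(iy)^2=P(y)^2e^{2\tau y}\psi(y),\qquad\psi\in\mathcal R,\quad\psi(y)\sim\frac1{2\pi\tau y}.
$$
By induction, $P^{-2}e^{-2\tau y}B^{(n)}$ is a polynomial of degree $n$ in $\log y$, with coefficients in $\mathcal R$ and leading coefficient $(2R_2)^n\psi$.

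The property of satisfying a linear differential equation with polynomial coefficients is preserved by differentiation, complex dilation and multiplication by rational functions. If $F_d$ had this property, then \eqref{Fd} and \eqref{hA} would give an equation $\sum_{j=0}^np_jB^{(j)}=0$ with polynomials $p_j$ and $p_n\neq0$. Hence
$$
\sum_{j=0}^n\chi_j(y)(\log y)^j=0,\qquad\chi_j\in\mathcal R,\quad\chi_n=p_n(2R_2)^n\psi .
$$
The expansion of $\chi_n$ is not zero. Among the nonzero terms $cy^k(\log y)^j$ in the expansion of the left-hand side, choose those with largest $k$, and then the one with largest $j$. This term dominates the rest as $y\to+\infty$, which is a contradiction. \qed

\subsection{Proof of Proposition \ref{P4}}
Put $s=d/2$. By Theorem \ref{T2}, $\cA_d/\mathcal B_d=\tau_d^d/\big(2^d\Gamma(s+1)^2\big)$. We use the Weber--Schafheitlin integrals
$$
\int_0^\infty J_\mu(x)^2\,\frac{\mathrm dx}x=\frac1{2\mu},\qquad
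\int_0^\infty J_\mu(x)^2x^{1-2\mu}\dd x=\frac1{(2\mu-1)2^{2\mu-1}\Gamma(\mu)^2}\qquad(\mu>\tfrac12).
$$
Testing \eqref{var} with $h(x)=x^{-s-1}J_{s+1}(x)$ gives $\tau_d^d\leq\frac{d+1}{d+2}\,2^{d+1}\Gamma(s+1)^2$, which is the upper bound.

For the lower bound we may assume $d\geq2$. By the Paley--Wiener theorem for the Hankel transform \cite{Gri}, every $h\in\cH_1$ has the form
$$
h(x)=x^{-s}\int_0^1\phi(t)J_s(tx)\,t\dd t,\qquad\int_0^1\phi(t)^2t\dd t=\int_0^\infty h(x)^2x^{d+1}\dd x .
$$
The Cauchy--Schwarz inequality and \eqref{var} now yield
$$
\tau_d^{-d}\leq\int_0^\infty\!\!\int_0^1J_s(tx)^2x^{1-d}\,t\dd t\dd x=\frac1{d(d-1)2^{d-1}\Gamma(s)^2},
$$
which is the lower bound. \qed

\section*{Appendix}
We verify \eqref{sums}. For odd $m$ we have $\gamma(m)-\gamma(1)=\log m+\Ci(\pi)-\Ci(\pi m)$, where $\Ci$ is the cosine integral. The numbers $\Ci(\pi m)=\int_0^\infty te^{-\pi mt}(1+t^2)^{-1}\dd t$ are positive and decreasing, and $\Ci(\pi)<0.074$. Hence
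$$
\frac4{\pi^2}\,\frac{\log m}{m^2}\leq q_m\leq\frac4{\pi^2}\,\frac{\log m+0.074}{m^2-1}.
$$
In the first sum of \eqref{sums}, the terms $m=3,5,7$ are less than $0.133$, $0.049$ and $0.027$. By convexity, the remaining terms add up to at most
$$
\frac4{\pi^2}\cdot\frac1{0.671}\cdot\frac{81}{80}\cdot\frac12\int_8^\infty\frac{\log x+0.074}{x^2}\dd x<0.121 .
$$
The total is less than $0.33$. For the second sum, put
$$
M(X,\beta)=\frac8{\pi^4}\int_X^\infty\frac{(\log x+\beta)^2}{x^4}\dd x=\frac8{3\pi^4X^3}\Big(\ell^2+\frac23\ell+\frac29\Big),\qquad\ell=\log X+\beta .
$$
Since the integrand is decreasing,
$$
1.02\cdot10^{-11}<M(6021,0)\leq\sum_{m>6020}q_m^2\leq(1+10^{-7})\,M(6019,0.074)<1.05\cdot10^{-11}.
$$

\end{document}
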